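\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{Claim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qedd}{\hfill$\Box$\medskip}
\begin{document}

\title{TOPOLOGY OF THE NON-ADIABATIC BERRY PHASE FOR ARBITRARY HAMILTONIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bundles of exact cyclic states over the parameter sphere are determined for an arbitrary $N$-level Hamiltonian at every frequency at which these states are non-degenerate. Their Chern numbers are given by a closed formula that involves only the energy levels at the two poles. Generically, the topology changes exactly at the multiphoton resonances of the poles, and the largest Chern number diverges in the adiabatic limit. In Berry's example, an arbitrarily weak transverse field removes the known transition. On higher-dimensional parameter spaces, with isolated fixed points, all quasienergy gaps generically close at low frequency.
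\end{abstract}

\section{INTRODUCTION}

In \cite{MB}, Mostafazadeh and Bohm asked what becomes of the Berry--Simon bundle \cite{Berry,Simon} when energy eigenstates are replaced by the exact cyclic states of Aharonov and Anandan \cite{AA}. They considered $H(x)=b\,\vec x\cdot\vec J$, with $x$ running along the parallels of $S^2$ at frequency $\omega$. The cyclic states with spin projection $k$ form a line bundle $\tilde\lambda_k$, and they showed that
\begin{equation}\label{MB}
c_1(\tilde\lambda_k)=\begin{cases}-2k,&\omega<b,\\ 0,&\omega>b.\end{cases}
\end{equation}
Their derivation uses a rotating frame in which the Hamiltonian is static. It therefore depends on axial symmetry.

The construction was extended to cranked Hamiltonians in a Lie algebra in \cite{M96}, and phase diagrams of further solvable models were obtained in \cite{GP}. Low-frequency transitions of the Chern number of a strongly driven qubit were found in \cite{Wein}. The closest result known to us is that of Kohler and Gu\'ery-Odelin \cite{KG}. They found that a small sphere around a zero-amplitude $n$-photon resonance of a driven qubit has Chern number $\pm n$. For drives on a torus, it is known that non-zero Chern numbers of exact states require quasienergy crossings and are generically unstable \cite{Priv,CMC}. A different failure of the adiabatic limit, due to infinitely many levels, is discussed in \cite{HKK}.

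In the present paper we treat every smooth $N$-level Hamiltonian on $S^2$, with no assumption of symmetry, solvability or weak driving. Let $E^\pm_1,\dots,E^\pm_N$ be the energies at the two poles, and set
\begin{equation}\label{I}
I_a^\pm=\sum_{r=1}^N\left\lfloor\frac{E_a^\pm-E_r^\pm}{\omega}\right\rfloor .
\end{equation}
Our main result, Claim 3, is that non-degenerate cyclic states connect the level $a$ at the north pole to the level $a'$ at the south pole for which $I^-_{a'}\equiv I^+_a \pmod N$, and that their bundle has
\[
c_1=\frac{I^-_{a'}-I^+_a}{N}.
\]
Claim 4 shows that, for a generic Hamiltonian, this gives the whole phase diagram. Claim 5 shows that the exact Chern numbers never tend to non-zero adiabatic ones. Claim 6 solves Berry's example in an additional static field, with no genericity assumption, and shows that (\ref{MB}) is unstable. Claim 7 treats degenerate bundles and higher-dimensional parameter spaces.

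Several tools are borrowed. The continuous ordering of quasienergies is the usual parametrization of conjugacy classes by an alcove; see \cite{NR} for its use in Floquet theory. Computing Chern numbers from fixed points is the method of \cite{AB,BV}, and versions for finite groups are used in band theory \cite{FGB,YZS}. The genericity proof rests on the codimension count of von Neumann and Wigner \cite{vNW}.

\section{NON-ADIABATIC EVOLUTION WITHOUT AXIAL SYMMETRY}

Let $M$ be a compact manifold with a smooth circle action $R_s$, $s\in\mathbb R/2\pi\mathbb Z$. Let $H(x)$ be a Hermitian $N\times N$ matrix, $N\ge2$, which depends smoothly on $x\in M$. Until Section 5 we take
\[
M=S^2,\qquad R_s(\theta,\varphi)=(\theta,\varphi+s),
\]
with poles $p_+$ at $\theta=0$ and $p_-$ at $\theta=\pi$. By pulling back along a map from $S^2$, this also covers non-circular loops and non-uniform speeds in other parameter spaces.

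Put $\hbar=1$ and $T=2\pi/\omega$. Define the evolution operator and the monodromy by
\[
i\partial_tU(t,x)=H(R_{\omega t}x)\,U(t,x),\qquad U(0,x)=1,\qquad W(x)=U(T,x).
\]
The cyclic state vectors at $x$ are the eigenvectors of $W(x)$. Uniqueness of solutions gives
\begin{align}
U(t+t',x)&=U(t',R_{\omega t}x)\,U(t,x),\label{coc}\\
W(R_{\omega t}x)&=U(t,x)\,W(x)\,U(t,x)^{-1}.\label{conj}
\end{align}

A real number $\varepsilon$ is a \emph{quasienergy} at $x$ if $e^{-iT\varepsilon}$ is an eigenvalue of $W(x)$ \cite{Shirley}. List the quasienergies in increasing order, with multiplicity:
\[
\cdots\le\varepsilon_j(x)\le\varepsilon_{j+1}(x)\le\cdots,\qquad \varepsilon_{j+N}=\varepsilon_j+\omega .
\]
This fixes the labels up to a shift.

At a fixed point $p$ of the action, $U(t,p)=e^{-itH(p)}$. The quasienergies there are the numbers $E_a+n\omega$, where $E_1\le\dots\le E_N$ are the eigenvalues of $H(p)$. We call the integer $n$ the \emph{photon number}. The frequency $\omega$ is \emph{resonant} at $p$ if $E_a-E_r\in\omega\mathbb Z$ for some $a\ne r$.

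\begin{claim}
There is exactly one labelling for which
\begin{equation}\label{norm}
\sum_{j=1}^N\varepsilon_j(x)=\tau(x):=\frac1{2\pi}\int_0^{2\pi}\tr H(R_sx)\,ds .
\end{equation}
With this labelling, each $\varepsilon_j$ is continuous in $(x,\omega)$ and constant on orbits. At a non-resonant fixed point $p$,
\begin{equation}\label{label}
E_a+n\omega=\varepsilon_j(p)\quad\text{for}\quad j=N(n+1)+I_a ,
\end{equation}
where $I_a=\sum_r\lfloor(E_a-E_r)/\omega\rfloor$.
\end{claim}

\noindent\emph{Proof.} Liouville's formula gives $\det W=e^{-iT\tau}$. Hence the sum of any $N$ consecutive quasienergies lies in $\tau+\omega\mathbb Z$. Shifting the labels by one changes this sum by $\omega$, so exactly one labelling satisfies (\ref{norm}).

Thus $(\varepsilon_1,\dots,\varepsilon_N)$ is the unique vector $y$ such that
\[
y_1\le\dots\le y_N\le y_1+\omega,\qquad \sum y_j=\tau,\qquad \prod_j(z-e^{-iTy_j})=\det(z-W).
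\]
These conditions imply $|y_j-\tau/N|\le\omega$, and they are preserved under limits in $(x,\omega,y)$. A locally bounded function with closed graph is continuous, so $\varepsilon_j$ is continuous. It is constant on orbits by (\ref{conj}).

To prove (\ref{label}), consider the step function
\[
\nu(y)=\sum_{r=1}^N\left\lfloor\frac{y-E_r}{\omega}\right\rfloor .
\]
It increases by one at each quasienergy and is constant in between. Hence $\nu(\varepsilon_j)-j$ does not depend on $j$. The numbers $\varepsilon_1,\dots,\varepsilon_N$ are, in some order, $E_1+n_1\omega,\dots,E_N+n_N\omega$, and (\ref{norm}) says that $\sum n_r=0$. Since $0\le\varepsilon_N-(E_r+n_r\omega)<\omega$ for every $r$, we get $\nu(\varepsilon_N)=\sum n_r=0$. Therefore $j=N+\nu(\varepsilon_j)$ for all $j$. Finally, $\nu(E_a+n\omega)=Nn+I_a$. \qedd

Next let $L\subset S^2\times\mathbb C^N$ be a smooth line bundle that is carried along by the evolution:
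\begin{equation}\label{inv}
U(t,x)L_x=L_{R_{\omega t}x}.
\end{equation}
Its fibres consist of cyclic vectors. The holonomy of the connection $A=i\langle u|du\rangle$ around a parallel is the Aharonov--Anandan phase. As in \cite{MB}, we take $c_1=\frac1{2\pi}\int_{S^2}dA$, with the orientation $d\theta\wedge d\varphi$.

The eigenvalue of $W$ on $L$ can be written as $e^{-iT\varepsilon(\theta)}$, with $\varepsilon$ smooth on $[0,\pi]$. By (\ref{inv}), $L_{p_\pm}$ is an eigenline of $H(p_\pm)$, with eigenvalue $E^\pm$, say. Define integers $n_\pm$ by
\[
\varepsilon(0)=E^++n_+\omega,\qquad \varepsilon(\pi)=E^-+n_-\omega .
\]

\begin{claim}
The Chern number of $L$ is $c_1(L)=n_+-n_-$.
\end{claim}

\noindent\emph{Proof.} Choose a smooth unit section $v(\theta)$ of $L$ along the meridian $\varphi=0$, $0\le\theta\le\pi$, and put
\[
u(\theta,\varphi)=e^{i\varepsilon(\theta)\varphi/\omega}\,U\big(\varphi/\omega,(\theta,0)\big)\,v(\theta).
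\]
This is a unit vector in $L_{(\theta,\varphi)}$, and it is $2\pi$-periodic in $\varphi$. So it is a smooth section of the pullback of $L$ to the cylinder $[0,\pi]\times S^1$. On the two boundary circles it equals $e^{in_+\varphi}v(0)$ and $e^{in_-\varphi}v(\pi)$. There $A_\varphi=-n_+$ and $A_\varphi=-n_-$, respectively. By Stokes' theorem,
\[
c_1(L)=\frac1{2\pi}\int_0^{2\pi}\big[A_\varphi(\pi,\varphi)-A_\varphi(0,\varphi)\big]\,d\varphi=n_+-n_- .
\]
\qedd

As a check, the bundle $\tilde\lambda_k$ of \cite{MB} has $\varepsilon=k(\tilde\omega+\omega)$, where
\begin{equation}\label{rabi}
\tilde\omega(\theta)=\sqrt{b^2-2b\omega\cos\theta+\omega^2}.
\end{equation}
For $\omega<b$ one has $E^\pm=kb$ and $(n_+,n_-)=(0,2k)$. For $\omega>b$ one has $E^\pm=\mp kb$ and $(n_+,n_-)=(2k,2k)$. This reproduces (\ref{MB}).

\section{TOPOLOGY OF $\tilde\lambda$}

We call $\omega$ \emph{regular} if $W(x)$ has $N$ distinct eigenvalues at every $x\in S^2$. A regular frequency is non-resonant at both poles.

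At a regular frequency, the eigenlines belonging to $e^{-iT\varepsilon_j}$ form smooth line bundles $L_j=L_{j+N}$. They satisfy (\ref{inv}) because of (\ref{conj}). Since $S^2$ is connected, they are the only continuous families of cyclic states. Let $\tilde\lambda^{(a)}$ denote the one whose fibre at $p_+$ is the eigenline of $E_a^+$.

\begin{claim}
Let $H$ be any smooth Hamiltonian on $S^2$ and let $\omega$ be regular. For each $a$ there is exactly one $a'$ with $I^-_{a'}\equiv I_a^+\pmod N$. The fibre of $\tilde\lambda^{(a)}$ at $p_-$ is the eigenline of $E^-_{a'}$, and
\begin{equation}\label{main}
c_1\big(\tilde\lambda^{(a)}\big)=\frac{I^-_{a'}-I^+_a}{N}.
\end{equation}
\end{claim}

\noindent\emph{Proof.} At each pole, (\ref{label}) defines a bijection $(a,n)\mapsto j$ onto $\mathbb Z$. So $I_1^\pm,\dots,I_N^\pm$ is a complete set of residues modulo $N$, and $a'$ exists and is unique.

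Let $\tilde\lambda^{(a)}=L_j$, and write $\varepsilon_j(p_+)=E_a^++n_+\omega$ and $\varepsilon_j(p_-)=E_r^-+n_-\omega$. The label $j$ is the same at both poles, so (\ref{label}) gives
\[
N(n_++1)+I_a^+=j=N(n_-+1)+I_r^- .
\]
Hence $r=a'$ and $n_+-n_-=(I^-_{a'}-I_a^+)/N$. Now apply Claim 2. \qedd

Line bundles over $S^2$ are classified by $c_1$, so this determines all the bundles. For instance, let the polar energies in units of $\omega$ be $(0,\frac13,\frac23)$ and $(0,\frac12,\frac74)$. Then $I^+=(-2,-1,0)$ and $I^-=(-3,-2,2)$. The levels $1,2,3$ are joined to $2,3,1$, with Chern numbers $0,1,-1$. Neither the values of $H$ between the poles nor its adiabatic Chern numbers enter.

It remains to find out which frequencies are regular. Fix Hermitian matrices $H_\pm$ with simple spectra. Let $\mathcal H$ be the space of smooth Hamiltonians with $H(p_\pm)=H_\pm$, with the $C^\infty$ topology.

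\begin{claim}
For all $H$ in a dense $G_\delta$ subset of $\mathcal H$, every $\omega>0$ is regular except the resonances
\begin{equation}\label{res}
\omega=\frac{E_a^\pm-E_r^\pm}{n},\qquad a>r,\quad n=1,2,\dots
\end{equation}
For such $H$, suppose that $\omega_*$ occurs only once in the list (\ref{res}), with denominator $n$. Then two of the numbers $c_1(L_1),\dots,c_1(L_N)$ jump at $\omega_*$, by $n$ and by $-n$, and the others do not change.
\end{claim}

\noindent\emph{Proof.} By (\ref{conj}) it suffices to study $W$ at $\varphi=0$, as a function $W_H(z)$ of $z=(\theta,\omega)$. For a compact rectangle $Q\subset(0,\pi)\times(0,\infty)$, let $\mathcal O_Q$ be the set of $H\in\mathcal H$ such that $W_H(z)$ has simple spectrum for all $z\in Q$. This set is open. We show that it is dense.

Fix $H$ and $z=(\theta,\omega)$, and write $U(t)=U(t,(\theta,0))$. For any perturbation $V$,
\begin{equation}\label{der}
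\frac{d}{dy}W_{H+yV}(z)\Big|_{y=0}=-iW_H(z)\int_0^TU(t)^\dagger\,V(\theta,\omega t)\,U(t)\,dt .
\end{equation}
Choose real functions $\kappa\in C_c^\infty(0,\pi)$ and $\rho\in C_c^\infty(0,2\pi)$ with $\kappa(\theta)=1$ and $\int_0^T\rho(\omega t)\,dt=1$. For a Hermitian matrix $X$, put
\[
V(\theta',\varphi)=\kappa(\theta')\,\rho(\varphi)\,U(\varphi/\omega)\,X\,U(\varphi/\omega)^\dagger .
\]
This $V$ is smooth on $S^2$ and vanishes near the poles, and the integral in (\ref{der}) equals $X$. So such perturbations span the tangent space of $U(N)$ at $W_H(z)$.

Spanning is an open condition and $Q$ is compact. Hence there are finitely many perturbations $V_1,\dots,V_m$, an open set $Q'\supset Q$ and a ball $D\subset\mathbb R^m$ about $0$ such that
\[
\Psi:Q'\times D\to U(N),\qquad \Psi(z,y)=W_{H+\sum y_rV_r}(z),
\]
is a submersion.

The unitary matrices with eigenvalue multiplicities $\mu_1,\mu_2,\dots$ form a submanifold of codimension $\sum(\mu_r^2-1)$. This is at least $3$ if some eigenvalue is multiple. The preimage under $\Psi$ of the degenerate matrices is therefore a finite union of submanifolds of dimension at most $(m+2)-3=m-1$. Its projection to $D$ has measure zero. So $H+\sum y_rV_r\in\mathcal O_Q$ for arbitrarily small $y$, and $\mathcal O_Q$ is dense.

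The space $\mathcal H$ is completely metrizable. Taking a countable exhaustion by rectangles, Baire's theorem gives a dense $G_\delta$ on which $W$ is non-degenerate away from the poles for all $\omega$ simultaneously. At the poles, $W$ is degenerate exactly at the frequencies (\ref{res}).

Now let $E_a=E_r+n\omega_*$ at one pole. By the continuity in Claim 1, the quasienergies $E_a$ and $E_r+n\omega$ carry two fixed labels $j,j+1$ for $\omega$ near $\omega_*$. They exchange their order at $\omega_*$, so these labels exchange the photon numbers $0$ and $n$. For all other labels modulo $N$, and at the other pole, the photon numbers do not change. The statement on the jumps follows from Claim 2. \qedd

If the level spacings at the two poles have pairwise irrational ratios, then every frequency in (\ref{res}) occurs only once. Each of them is then a topological transition, and there are no others.

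We turn to the limits of low and high frequency. Put
\[
\hat E_a^\pm=E_a^\pm-\frac1N\tr H(p_\pm),\qquad \delta=\max_a\big|\hat E_a^+-\hat E_a^-\big| .
\]

\begin{claim}
At every regular frequency,
\begin{equation}\label{asym}
\left|\,c_1\big(\tilde\lambda^{(a)}\big)-\frac{\hat E^-_{a'}-\hat E^+_a}{\omega}\right|<1,
\qquad
\max_a\big|c_1\big(\tilde\lambda^{(a)}\big)\big|>\frac\delta\omega-1 .
\end{equation}
All the bundles are trivial if $\delta=0$, or if $\omega>\max_\pm(E_N^\pm-E_1^\pm)$.
\end{claim}

\noindent\emph{Proof.} We have $I_a^\pm=N\hat E_a^\pm/\omega-\sigma_a^\pm$, where $\sigma_a^\pm$ is a sum of $N-1$ fractional parts and so lies in $[0,N-1)$. With (\ref{main}), this gives the first inequality.

For the second, suppose that $\hat E_a^--\hat E_a^+=\delta$; the opposite sign is symmetric. The map $r\mapsto r'$ is a permutation, so some $r\le a$ has $r'\ge a$. Then $\hat E^-_{r'}-\hat E_r^+\ge\delta$, and the first inequality applies to $r$.

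If $\delta=0$, then $I_a^+=I_a^-$ for all $a$. If $\omega$ exceeds both spectral widths, then $I_a^\pm=a-N$. In both cases $a'=a$ and $c_1=0$. \qedd

Thus either all Chern numbers vanish at every regular frequency, or the largest one diverges as $\omega\to0$. In neither case do they approach non-zero adiabatic values.

\section{BERRY'S EXAMPLE IN A STATIC FIELD}

Let $H(x)=\vec B(x)\cdot\vec J$, for any spin and any smooth field $\vec B:S^2\to\mathbb R^3$. The monodromy is the image, in the spin representation, of the spin-$\frac12$ monodromy $w(x)\in SU(2)$.

Suppose that $w(x)\ne\pm1$ for all $x$. Then $w(x)$ is a rotation about a smoothly varying axis, which gives a map $F:S^2\to S^2$ that is unique up to an overall sign. We fix the sign by requiring $F(p_+)$ to point along $\vec B(p_+)$. The eigenvectors of $F(x)\cdot\vec J$ are cyclic. Following \cite{MB}, we set $\tilde\lambda_k=F^*\lambda_k$, where $\lambda_k$ is the bundle of eigenvectors of $\vec x\cdot\vec J$ with eigenvalue $k$.

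\begin{claim}
(a) If $w(x)\ne\pm1$ for all $x$, then, with $m_\pm=\lfloor|\vec B(p_\pm)|/\omega\rfloor$,
\begin{equation}\label{spin}
c_1(\tilde\lambda_k)=k\Big[(-1)^{m_++m_-}\big(m_-+\tfrac12\big)-\big(m_++\tfrac12\big)\Big].
\end{equation}
(b) Let $\vec B(x)=b\vec x+\vec h$, where $b>0$ and $\vec h$ is a constant vector with $(h_1,h_2)\neq(0,0)$. Put $b_\pm=|\vec h\pm b\hat e_3|$. Then the hypothesis of (a) holds for every $\omega>0$ other than $b_\pm/n$, $n=1,2,\dots$
\end{claim}

\noindent\emph{Proof.} (a) Since $c_1(\lambda_k)=-2k$, we have $c_1(\tilde\lambda_k)=-2k\deg F$. It therefore suffices to treat $k=\frac12$ in the spin-$\frac12$ representation. There $\omega$ is regular and $\tilde\lambda_{1/2}=\tilde\lambda^{(2)}$. From (\ref{I}), $I_2^\pm=m_\pm$ and $I_1^\pm=-m_\pm-1$. So $I^-_{a'}$ equals $m_-$ if $m_++m_-$ is even, and $-m_--1$ if it is odd. Substituting in (\ref{main}) gives (\ref{spin}).

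(b) At the poles, $w=\pm1$ exactly when $b_\pm\in\omega\mathbb Z$. For $0<\theta<\pi$ we use the Wronskian argument familiar from Jacobi matrices \cite{Teschl}. On the parallel $\theta$, the component $B_3$ is constant and
\[
B_1+iB_2=\alpha+\beta e^{i\varphi},\qquad \alpha=h_1+ih_2\ne0,\quad \beta=b\sin\theta>0 .
\]
Suppose that $w(\theta,0)=\pm1$, and write this scalar as $e^{-iT\varepsilon}$. Every solution $\psi$ of the spin-$\frac12$ Schr\"odinger equation then gives a $2\pi$-periodic solution $u(\varphi)=e^{i\varepsilon\varphi/\omega}\psi(\varphi/\omega)$ of
\[
-i\omega\,\partial_\varphi u+Hu=\varepsilon u .
\]
So there are two independent periodic solutions. For $u=\sum_n(f_n,g_n)^{\mathsf T}e^{in\varphi}$ the equation reads
\begin{equation}\label{rec}
\begin{aligned}
\bar\alpha g_n+\beta g_{n+1}&=(2\varepsilon-2n\omega-B_3)\,f_n,\\
\alpha f_n+\beta f_{n-1}&=(2\varepsilon-2n\omega+B_3)\,g_n .
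\end{aligned}
\end{equation}
Let $(f,g)$ and $(f',g')$ be the two solutions, and put
\[
X_n=f_ng'_n-g_nf'_n,\qquad Y_n=f_ng'_{n+1}-g_{n+1}f'_n .
\]
Eliminating the right-hand sides of (\ref{rec}) gives
\[
\bar\alpha X_n+\beta Y_n=0,\qquad \alpha X_n+\beta Y_{n-1}=0 .
\]
Hence $\alpha X_{n+1}=\bar\alpha X_n$, so $|X_n|$ is independent of $n$. Fourier coefficients tend to zero, so $X_0=0$. Some non-trivial combination of the two solutions therefore has $f_0=g_0=0$. Since $\alpha\beta\ne0$, the recursion (\ref{rec}) forces all its coefficients to vanish. This contradicts independence. \qedd

The drive on the equator with $h_3=0$ is the one studied in \cite{Rey}. Claim 6 gives the topology over the whole sphere, and it has three consequences.

\begin{enumerate}
\item \emph{A transverse field removes the transition.} If $h_3=0$ and $\vec h\ne0$, then $m_+=m_-$. So $\tilde\lambda_k$ is trivial at every non-resonant frequency, however small $\vec h$ is. The adiabatic Chern number remains $-2k$ as long as $|\vec h|<b$.

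\item \emph{An oblique field produces a cascade.} Let $h_3>0$. Then $0<b_+-b_-\le2h_3$, so $m_+-m_-\in\{0,1\}$ for $\omega>2h_3$. At non-resonant frequencies in this range,
\[
c_1(\tilde\lambda_k)=\begin{cases}-2kn,& b_-/n<\omega<b_+/n,\quad n=1,2,\dots,\\ 0,&\text{otherwise.}\end{cases}
\]
As $\omega\to0$, (\ref{spin}) gives $|c_1|\ge|k|\big((b_+-b_-)/\omega-1\big)$.

\item \emph{Resonance charges hold on large spheres.} For any field satisfying the hypothesis of (a) with $m_+=n$ and $m_-=n-1$, one gets $c_1(\tilde\lambda_{1/2})=-n$. This recovers the charge found in \cite{KG}, with no restriction on the size of the sphere.
\end{enumerate}

There is no conflict with (\ref{MB}). For $\vec h=0$ one has $w=\pm1$ on each parallel where $\tilde\omega(\theta)\in\omega\mathbb Z$. By (\ref{rabi}), such a parallel exists at every frequency. The bundle of \cite{MB} is continued through these crossings, which are protected by axial symmetry. Part (b) shows that a transverse field opens all of them.

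There is also no conflict with the adiabatic theorem. The field $\vec h$ changes $W$ by at most $T\|\vec h\cdot\vec J\|$ in norm, so for weak fields the states of \cite{MB} stay approximately cyclic. The instability concerns the exact cyclic states.

\section{TOPOLOGY IN HIGHER DIMENSIONS}

Now let $M$ be closed, connected and oriented, of dimension $2d$. Suppose that the fixed points of the action form a finite non-empty set. At a fixed point $p$, the tangent space is an oriented sum of $d$ planes, which $R_s$ rotates through angles $\ell_1s,\dots,\ell_ds$. Put $e(p)=\ell_1\cdots\ell_d$.

We use the localization theorem \cite{AB,BV} in the following form. Let $\mathcal E$ be a complex vector bundle to which the action lifts, and let the lift act on $\mathcal E_p$ with eigenvalues $e^{in_r(p)s}$. Let $P$ be a symmetric homogeneous polynomial of degree $q\le d$, and let $P(\mathcal E)$ be its value on the Chern roots of $\mathcal E$. Then
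\begin{equation}\label{loc}
\int_MP(\mathcal E)=\sum_p\frac{P\big(n_1(p),n_2(p),\dots\big)}{e(p)},
\end{equation}
where the left side is zero if $q<d$.

We say that gap $j$ is \emph{open} if $\varepsilon_j<\varepsilon_{j+1}$ on all of $M$. A continuous subbundle of $M\times\mathbb C^N$ is \emph{spectral} if each of its fibres is a sum of full eigenspaces of $W$. Write $\hat H=H-\frac1N\tr H$.

\begin{claim}
(a) Suppose that gaps $j$ and $l$ are open, where $j<l\le j+N$. Then the cyclic vectors with quasienergies $\varepsilon_{j+1},\dots,\varepsilon_l$ span a smooth bundle $\mathcal E$. Its Chern numbers are given by (\ref{loc}), where the $n_r(p)$ are the photon numbers of $\varepsilon_{j+1}(p),\dots,\varepsilon_l(p)$.

(b) Suppose that $d\ge2$ and that, for some $q$ with $2\le q\le d$,
\[
S_q:=\sum_p\frac{\tr\hat H(p)^q}{e(p)}\ne0 .
\]
Then there is $\omega_0>0$, depending only on the spectra at the fixed points and on the $e(p)$, such that no gap is open for $\omega<\omega_0$. At these frequencies the only spectral subbundles are $0$ and $M\times\mathbb C^N$.
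\end{claim}

\noindent\emph{Proof.} (a) Let $G(x)$ be the operator on $\mathcal E_x$ that acts as $\varepsilon_r(x)$ on the corresponding eigenspace of $W(x)$, for $j<r\le l$. Locally on $M$, $\mathcal E_x$ is the spectral subspace of $W(x)$ for a fixed open arc whose endpoints are not eigenvalues, and $G=(i/T)\log W$ for a fixed branch on that arc. So $\mathcal E$ and $G$ are smooth.

By (\ref{conj}) and Claim 1, $U(t,x)$ maps $\mathcal E_x$ to $\mathcal E_{R_{\omega t}x}$ and intertwines the operators $G$ at these two points. Define
\[
\Phi_s(x,v)=\big(R_sx,\;U(s/\omega,x)\,e^{isG(x)/\omega}v\big),\qquad v\in\mathcal E_x .
\]
Then (\ref{coc}) gives $\Phi_{s'}\Phi_s=\Phi_{s+s'}$, and $\Phi_{2\pi}$ acts as $We^{iTG}=1$. So $\Phi$ is a lift of the circle action. At a fixed point, it multiplies an energy eigenvector with quasienergy $E_a+n\omega$ by $e^{-isE_a/\omega}e^{is(E_a+n\omega)/\omega}=e^{ins}$. This proves (a).

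(b) Suppose that gap $j$ is open, where we may take $0\le j<N$. Then gap $j+N$ is open too. Apply (a) with $l=j+N$ and with $P$ the sum of $q$-th powers. Here $\mathcal E=M\times\mathbb C^N$ is trivial, so
\begin{equation}\label{zero}
\sum_p\frac1{e(p)}\sum_{a=1}^Nn_a(p)^q=0 ,
\end{equation}
where $E_a(p)+n_a(p)\omega$, $a=1,\dots,N$, are the quasienergies $\varepsilon_{j+1}(p),\dots,\varepsilon_{j+N}(p)$.

These $N$ numbers lie within $\omega$ of one another. By (\ref{norm}), their sum is $\tr H(p)+j\omega$. Each of them is therefore within $2\omega$ of $\frac1N\tr H(p)$, that is,
\[
\big|\omega\,n_a(p)+\hat E_a(p)\big|<2\omega ,
\]
where $\hat E_a(p)$ are the eigenvalues of $\hat H(p)$. Multiplying (\ref{zero}) by $\omega^q$ gives $|S_q|\le C\omega$ for $\omega\le1$, with $C>0$ depending only on the $\hat E_a(p)$ and $e(p)$. So we may take $\omega_0=\min(1,|S_q|/C)$.

Finally, let $\mathcal E$ be any spectral subbundle. For each $r$, consider the set of $x$ at which $e^{-iT\varepsilon_r(x)}$ is an eigenvalue of $W|_{\mathcal E}$, and the corresponding set for $W|_{\mathcal E^\perp}$. These sets are closed and disjoint, and they cover $M$. So one of them is all of $M$. If neither $\mathcal E$ nor $\mathcal E^\perp$ is zero, some consecutive labels $r$ and $r+1$ belong to different sides. Gap $r$ is then open, which is impossible for $\omega<\omega_0$. \qedd

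At non-resonant frequencies, the photon numbers in (a) are given explicitly by (\ref{label}). The condition $S_2\ne0$ in (b) holds for an open dense set of Hamiltonians. For example, on $S^4\subset\mathbb C^2\times\mathbb R$ with $R_s(z,y)=(e^{is}z,y)$, it reads $\tr\hat H(p_+)^2\ne\tr\hat H(p_-)^2$. So the generic existence statement of Claim 4 fails in every higher even dimension.

\section{CONCLUSION}

Over the sphere, the topology of non-degenerate exact cyclic states is fixed by the frequency and the two polar spectra. For a generic Hamiltonian, (\ref{main}) and (\ref{res}) give all the Chern numbers and all the critical frequencies. The single transition of Berry's example is a consequence of axial symmetry: a weak static field off the axis either removes it or replaces it by an infinite cascade. On the higher-dimensional spaces of Section 5, the spectral bundles generically cease to exist at low frequency. We have not estimated the quasienergy gaps, which set the times over which these effects could be observed.

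\end{document}
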